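\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Viscous shocks with non-smooth stress]{\bf Local and global stability of viscous shocks \\ in viscoelastic media with non-smooth stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modular Burgers equation is a one-way approximation of the Kelvin--Voigt system for a bimodular rod. We study viscous shocks of the full system, which has no comparison principle, for stress laws that are merely Lipschitz away from the two end states. If the law is weakly nonlinear and satisfies a growth condition, every shock obeying the strict Lax and Oleinik conditions is a global attractor: each $H^1\times L^2$ perturbation, however large, stays bounded by a fixed multiple of its initial size and decays uniformly, up to a translation. Convexity is not assumed, and the law may have any number of corners and inflection points. If the law is convex, shocks of every strength are asymptotically stable under small perturbations. Neither result uses spatial weights or a mass condition on the data. For the bimodular rod we deduce that any number of interfaces merge into one in finite time. The global result is proved by comparing the solution with a monotone front which is steered towards it by feedback.
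\end{abstract}

\maketitle

\section{Introduction}

Many cracked, granular and composite solids have different elastic moduli in tension and in compression. Longitudinal waves in a rod made of such a material obey the Kelvin--Voigt system
\begin{equation}\label{KV}
v_t=u_x,\qquad u_t=\sigma(v)_x+u_{xx},
\end{equation}
for the strain $v$ and the velocity $u$, with the bimodular law
\begin{equation}\label{bimodular}
\sigma(v)=v+\gamma|v|,\qquad 0<\gamma<1.
\end{equation}
When $\gamma$ is small and the waves running in one direction are discarded, \eqref{KV} reduces formally to the modular Burgers equation $w_t=|w|_x+w_{xx}$, see \cite{RNK}.

Le, Pelinovsky and Poullet \cite{LPP} proved that the shocks of this scalar equation are asymptotically stable under small perturbations which are either odd or exponentially localized. Their proof follows the single \emph{interface}, that is, the zero of the solution. They asked whether the weights can be removed and how several interfaces interact. Coalescence of interfaces in scalar equations was then established in \cite{PdR,LPdR}. Large-data results for scalar shocks, beginning with \cite{IO,FS}, typically rest on the comparison principle, the $L^1$ contraction or the Sturm theorem. None of these is available for \eqref{KV}, where two colliding waves can create new interfaces.

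For systems with a smooth flux, stability of weak shocks under small perturbations of zero mass goes back to \cite{MN,Goodman}. Strong shocks were treated in \cite{MZ} under a spectral assumption, and in \cite{VY,HH} for gas dynamics. Kang and Vasseur \cite{KV} obtained a contraction estimate for arbitrarily large perturbations of weak Navier--Stokes shocks; see \cite{KMV,ZZ} for recent work on the time asymptotics of weak shocks. The very recent preprints \cite{NS1,NS2} address orbital stability of Navier--Stokes shocks of arbitrary strength, including large perturbations. The large-data results in this list concern smooth and strictly convex pressure laws. For non-convex viscoelasticity, the results known to us, such as \cite{KM,MY,HWZ}, concern smooth laws and small perturbations. We know of no stability theorem for shocks of \eqref{KV} with the law \eqref{bimodular}, which is linearly degenerate wherever it is differentiable.

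{\em Our aim is to prove stability of shocks in the two-way system \eqref{KV} itself, without smoothness or genuine nonlinearity.} The principal result, Theorem \ref{thm-global}, applies in the weakly nonlinear regime, in which equations of Burgers type are derived. It shows that the global attraction known for scalar shocks persists in the full system, for all perturbations in $H^1\times L^2$. To our knowledge this is new even for smooth non-convex laws. Theorem \ref{thm-local} complements it with a local result for convex laws, with no restriction on the nonlinearity or on the strength of the shock.

{\em The new ingredient is a comparison front whose shape is allowed to change.} The relative entropy method of \cite{Leger,KV} compares the solution with a rigid translate of the profile. We compare it with a monotone solution of a scalar equation in which each level set is pushed towards the true solution, in the spirit of nudging in data assimilation \cite{AOT}. The feedback absorbs the production of relative entropy whatever the shape of the law. A free energy, which is a Lyapunov functional of the type introduced in \cite{Zelenyak}, then brings the front back to the profile. We also use several known devices: the weight $1/\sigma'$ together with the effective velocity $u-v_x$ \cite{MN,VY}, monotone weights for transversal waves \cite{Goodman}, and the gain produced by a moving weight at large amplitudes \cite{KV}.

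Section \ref{sec-main} states the theorems, and Section \ref{sec-prelim} collects the tools common to their proofs. Small and arbitrary perturbations are studied in Sections \ref{sec-small} and \ref{sec-large}. Section \ref{sec-bimodular} treats the bimodular rod, and Section \ref{sec-conclusion} lists what remains open.

\section{Main results}\label{sec-main}

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\R)$ and $L^\infty(\R)$. Integrals without limits are taken over $\R$ in the space variable, and $\R_+=[0,\infty)$.

Consider a shock of \eqref{KV} with speed $s\neq0$ and limiting strains $v_\pm$ as $x\to\pm\infty$. By reflections we may assume that $s>0$ and $v_+<v_-$. The substitution $(t,x,u,\sigma)\mapsto(s^2t,sx,u/s,\sigma/s^2)$ makes $s=1$. After adding a constant to $\sigma$, we write
\begin{equation}\label{law}
\sigma(v)=v+\eps f(v),\qquad \eps>0,
\end{equation}
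where $\eps$ measures the nonlinearity. Two hypotheses are in force throughout.
\begin{itemize}
\item[(H1)] $f$ is globally Lipschitz, and is of class $C^{1,1}$ near $v_+$ and near $v_-$.
\item[(H2)] $f(v_\pm)=0$, $f<0$ on $(v_+,v_-)$, and $f'(v_+)<0<f'(v_-)$.
\end{itemize}
The three parts of (H2) are the Rankine--Hugoniot, Oleinik and Lax conditions.

{\em The viscous shock} is given, up to a constant in $u$, by
\begin{equation}\label{shock}
v=-u=V_\eps(x-t),\qquad V_\eps(x):=V(\eps x),\qquad V'=f(V),\quad V(\pm\infty)=v_\pm.
\end{equation}
We consider initial data $(v_0,u_0)$ for which
$$
E_0:=\|v_0-V_\eps\|_{H^1}+\|u_0+V_\eps\|<\infty.
$$
They generate a unique global solution by Lemma \ref{lem-wp}.

The first theorem, proved in Section \ref{sec-small}, covers shocks of any strength.

\begin{theorem}\label{thm-local}
Assume {\rm (H1)} and {\rm (H2)}. Let $f$ be convex on $[v_+,v_-]$, and let $\eps>0$ be any number with $\operatorname{ess\,inf}\sigma'>0$. There exist $\delta,C>0$ with the following property. If $E_0<\delta$, then there is $\xi\in C^1(\R_+)$ such that
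\begin{equation}\label{stability}
\|v(t,\cdot+\xi(t))-V_\eps\|_{H^1}+\|u(t,\cdot+\xi(t))+V_\eps\|\le CE_0,\qquad t\ge0,
\end{equation}
and, as $t\to\infty$,
\begin{equation}\label{convergence}
\|v(t,\cdot+\xi(t))-V_\eps\|_\infty+\|u(t,\cdot+\xi(t))+V_\eps\|_\infty\to0,\qquad \xi'(t)\to1.
\end{equation}
\end{theorem}

The second theorem, proved in Section \ref{sec-large}, requires neither convexity of the law nor smallness of the data.

\begin{theorem}\label{thm-global}
Assume {\rm (H1)}, {\rm (H2)} and
\begin{equation}\label{growth}
\liminf_{|v|\to\infty}\frac{f(v)}{|v|}>0.
\end{equation}
There exist $\eps_0,C>0$, depending only on $f$ and $v_\pm$, with the following property. For every $\eps\in(0,\eps_0)$ and all data with $E_0<\infty$, there is $\xi\in C^1(\R_+)$ such that \eqref{stability} and \eqref{convergence} hold.
\end{theorem}

\begin{remark}
The threshold $\eps_0$ does not depend on the data, so arbitrarily large waves may run in both directions and cross the shock. Condition \eqref{growth} follows from {\rm (H2)} if $f$ is convex on $\R$, and it places no restriction on $f$ on bounded sets.
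\end{remark}

\begin{remark}
By scaling, \eqref{stability} is uniform in the viscosity. If $u_{xx}$ is replaced by $\nu u_{xx}$, it holds with the same $C$ for the profile $V_{\eps/\nu}$, provided that the $H^1$ norm on both sides is replaced by $(\|w\|^2+\nu^2\|w_x\|^2)^{1/2}$.
\end{remark}

For the law \eqref{bimodular}, Section \ref{sec-bimodular} answers the two questions of \cite{LPP} mentioned above at the level of the system.

\begin{theorem}\label{thm-bimodular}
Let $\sigma$ be given by \eqref{bimodular} and let $v_+<0<v_-$. After the normalization $s=1$, the following statements hold.
\begin{itemize}
\item[(a)] For every $\gamma\in(0,1)$, the conclusion of Theorem \ref{thm-local} holds.
\item[(b)] There is $\gamma_0>0$, depending only on $v_+/v_-$, such that \eqref{stability} and \eqref{convergence} hold for all $\gamma\in(0,\gamma_0)$ and all data with $E_0<\infty$.
\item[(c)] If the data in {\rm (a)} or {\rm (b)} satisfy $u_0-v_0'\in L^\infty(\R)$, then $v(t,\cdot)$ has exactly one zero for all sufficiently large $t$.
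\end{itemize}
\end{theorem}

\section{Preliminary results}\label{sec-prelim}

The derivative of a Lipschitz function $g$ is understood as a bounded Borel function which equals the classical derivative where the latter exists, and which is monotone on intervals of convexity. The chain rule $\partial g(w)=g'(w)\partial w$ then holds a.e.\ for $w\in H^1_{\rm loc}$. We set
$$
2\mu:=\min_\pm|f'(v_\pm)|,\qquad \varpi(z):=\sech(\mu z).
$$
By (H1) and (H2),
\begin{equation}\label{tails}
|V''|\le C|V'|,\qquad |V'(z)|\asymp|V(z)-v_\pm|\le C\varpi(z)^2\quad\text{for }\pm z\ge0.
\end{equation}

We begin with the Cauchy problem.

\begin{lemma}\label{lem-wp}
If $E_0<\infty$, then \eqref{KV} has a unique global solution such that
$$
v-V_\eps(\cdot-t)\in C(\R_+,H^1),\qquad u+V_\eps(\cdot-t)\in C(\R_+,L^2)\cap L^2_{\rm loc}(\R_+,H^1).
$$
\end{lemma}

\begin{proof}
Call the two perturbations $\varphi$ and $\chi$. They solve $\varphi_t=\chi_x$ and $\chi_t-\chi_{xx}=\pi_x$, where $\pi=\sigma(V_\eps+\varphi)-\sigma(V_\eps)$. Given $\varphi\in C([0,T],L^2)$, solve the heat equation for $\chi$ and put $\tilde\varphi=\varphi(0)+\int_0^t\chi_x$. By the energy estimate, the map $\varphi\mapsto\tilde\varphi$ has Lipschitz constant at most $CT$. This gives a unique global solution in $L^2\times L^2$. Moreover,
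$$
\tilde\varphi_x(t)=\varphi_x(0)+\chi(t)-\chi(0)+\int_0^t\pi_x,\qquad \|\pi_x\|\le C(\|\varphi_x\|+\|V_\eps'\|).
$$
Hence the iterates stay bounded in $H^1$ on a time interval which is independent of the data. The same formula for the limit shows that $\varphi$ is continuous in $H^1$.
\end{proof}

From now on we use the variables $y=\eps(x-t)$ and $\tau=\eps^2t$, and a dot denotes $d/d\tau$. The functions
$$
\Phi:=u+v,\qquad Q:=v_y-f(v),\qquad \Psi:=\Phi-\eps Q
$$
vanish on every translate of the shock. System \eqref{KV} becomes
\begin{equation}\label{slow}
\eps v_\tau=\Phi_y,\qquad \Phi_\tau=\frac2\eps\Phi_y+\Phi_{yy}-Q_y.
\end{equation}
Since $\eps Q_\tau=\Phi_{yy}-f'(v)\Phi_y$, it follows that
\begin{equation}\label{linear}
\eps\Phi_\tau=\Phi_y+\Psi_y+\eps\Phi_{yy},\qquad \eps\Psi_\tau=\Psi_y+\sigma'(v)\Phi_y.
\end{equation}
This is a linear system with one bounded coefficient. We shall never differentiate that coefficient.

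A \emph{reference function} is a function $k(\tau,y)$ with values in $[v_+,v_-]$ such that $k-V\in C(\R_+,H^1)$ and $k_\tau\in L^2_{\rm loc}(\R_+,L^2)$. Given $k$ and a Lipschitz function $g$, we put
\begin{gather*}
\phi:=v-k,\qquad q:=k_y-f(k),\\
N[g]:=g(v)-g(k),\qquad G[g]:=\int_k^v(g(a)-g(k))\,da,\qquad R[g]:=N[g]-g'(k)\phi.
\end{gather*}
Then $Q=q+\phi_y-N[f]$, and
\begin{equation}\label{G-identities}
G[g]_y=N[g]\phi_y+k_yR[g],\qquad \eps G[g]_\tau=N[g]\Phi_y-\eps g'(k)k_\tau\phi.
\end{equation}

Energy estimates for \eqref{linear} produce the term $f'(v)\Psi\Phi_y$, which is not localized near the shock. The next identity removes it.

\begin{lemma}\label{lem-corrector}
Let $\kappa\in\R$ and $g(\tau,y,a)=g_0(a)+\zeta(\tau,y)g_1(a)$, where $g_0,g_1,\zeta$ are Lipschitz and $\zeta$ is bounded. Put $N=N[g]$ and $G=G[g]$, and let $N^\circ,G^\circ$ be their $\tau$-derivatives with $v$ held fixed. Then
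$$
\Gamma:=-\Psi N+\frac\eps2N^2+(2+\eps\kappa)G
$$
satisfies, with $\theta:=f'(v)-\kappa-g_a(\tau,y,v)$ and $NQ_y:=(NQ)_y-N_yQ$,
\begin{equation}\label{corrector}
\begin{split}
\eps\Gamma_\tau+(f'(v)-\kappa)\Psi\Phi_y={}&\theta(\Psi-\eps N)\Phi_y\\
&+\eps\big[NQ_y-(\Psi-\eps N)N^\circ+(2+\eps\kappa)G^\circ\big].
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We have $\eps N_\tau=g_a\Phi_y+\eps N^\circ$ and $\eps G_\tau=N\Phi_y+\eps G^\circ$. The product rule applies to $\Psi N$, because $\Psi\in L^2$ and $N\in H^1$ on each strip $(0,T)\times\R$. By \eqref{linear}, the part of $\eps\Gamma_\tau$ which does not involve $N^\circ$ and $G^\circ$ is
$$
-N\Psi_y-(1+\eps f'(v))N\Phi_y-(\Psi-\eps N)g_a\Phi_y+(2+\eps\kappa)N\Phi_y.
$$
Adding $(f'(v)-\kappa)\Psi\Phi_y$ gives $N(\Phi-\Psi)_y+\theta(\Psi-\eps N)\Phi_y$, and $\Phi-\Psi=\eps Q$.
\end{proof}

Approximate solutions of the profile equation are close to $V$ in the following sense.

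\begin{lemma}\label{lem-ode}
{\rm (a)} There is $\delta_0>0$ such that every $w\in V+H^1$ with $\|w-V\|_\infty\le\delta_0$ satisfies $w-V=(w(0)-V(0))w_0+w_1$, where
$$
e^{-C|z|}\le w_0(z)\le Ce^{-\mu|z|},\qquad |w_1|\le Ce^{-\mu|\cdot|}*|w'-f(w)|.
$$
{\rm (b)} If $w_n\in V+H^1$ are nonincreasing, $w_n(0)=V(0)$, and $w_n'-f(w_n)\to0$ in $L^1_{\rm loc}$, then $w_n\to V$ uniformly on $\R$.
\end{lemma}

\begin{proof}
We have $(w-V)'=b(w-V)+w'-f(w)$, where $b$ is a bounded difference quotient of $f$. For small $\delta_0$, (H2) gives $\pm b\le-\mu$ when $\pm z$ exceeds a fixed constant. Variation of constants from $z=0$ proves (a). In (b), Gronwall's inequality gives locally uniform convergence. The convergence is uniform because the functions are monotone and have the same limits at infinity.
\end{proof}

The last lemma turns integrated estimates into uniform decay.

\begin{lemma}\label{lem-decay}
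Let $k$ be a reference function. Suppose that $\|\phi\|_{H^1}+\|\Phi\|+\|q\|_\infty$ is bounded on $\R_+$, and that $\|\phi_y\|+\|\Phi_y\|+\|k_\tau\|+\|q\|_\infty\in L^2(\R_+)$. Then $\|\phi\|_\infty+\|\Phi\|_\infty\to0$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Choose $\tau_0\in[\tau-1,\tau]$ so that $\|\phi_y(\tau_0)\|+\|\Phi_y(\tau_0)\|\to0$ as $\tau\to\infty$. Since $\|w\|_\infty^2\le\|w\|\|w_y\|$, both $\phi(\tau_0)$ and $\Phi(\tau_0)$ tend to zero uniformly. Since $\phi_\tau=\eps^{-1}\Phi_y-k_\tau$, the difference $\phi(\tau)-\phi(\tau_0)$ tends to zero in $L^2$. It is bounded in $H^1$, so $\|\phi(\tau)\|_\infty\to0$. Duhamel's formula for \eqref{slow} gives
$$
\|\Phi(\tau)\|_\infty\le\|\Phi(\tau_0)\|_\infty+C\int_{\tau-1}^\tau(\tau-\tau')^{-3/4}\big(\|\phi_y\|+\|q\|_\infty+\|\phi\|_\infty\big)\,d\tau'.
$$
The sum of norms is bounded and tends to zero in $L^2(\tau-1,\tau)$, hence in $L^5(\tau-1,\tau)$. H\"older's inequality finishes the proof.
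\end{proof}

\section{Asymptotic stability under small perturbations}\label{sec-small}

This section proves Theorem \ref{thm-local}. We construct a weight adapted to the corners of $f$ (Lemma \ref{lem-weight}), use it in an energy estimate for \eqref{linear} (Lemma \ref{lem-Q0}), and add the mechanical energy (Lemma \ref{lem-E0}). Replacing $f$ by $\eps f$, we assume that $\eps=1$.

The reference function is $k=V(z)$ with $z=y-X(\tau)$, so that $q=0$. All weights in this section are functions of $z$. As long as $v$ is close in $H^1$ to a translate of $V$, the implicit function theorem defines $X$ by $\int V'\phi=0$. We work under the a priori assumption
\begin{equation}\label{apriori}
\|\phi\|_{H^1}+\|\Phi\|\le\eta^2.
\end{equation}
The small number $\eta$ is fixed last, and the constants $c,C$ do not depend on it. Differentiating the constraint gives
\begin{equation}\label{shift}
\dot X\int V'(V'+\phi_y)=-\int V'\Phi_y=\int V''\Phi.
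\end{equation}
Thus $X\in C^1$ and $|\dot X|\le\frac12$. We claim that
\begin{equation}\label{local}
\dot X^2+\int\varpi(\phi^2+\phi_y^2)\le C\cD_0,\qquad \cD_0:=\|\Phi_y\|^2+\int\varpi(\Phi^2+\Psi^2).
\end{equation}
The bound for $\dot X$ follows from \eqref{shift}. Apply Lemma \ref{lem-ode}(a) to $v$ as a function of $z$. Young's inequality and $\varpi(z)\le e^{\mu|z-z'|}\varpi(z')$ give $\int\varpi w_1^2\le C\int\varpi Q^2$. The constraint bounds the coefficient of $w_0$ by $C\int|V'||w_1|$. Since $Q=\Phi-\Psi$ and $\phi_y=Q+N[f]$, we obtain \eqref{local}.

Put $\kappa_\pm=f'(v_\pm)$ and $A_\pm=1/\sigma'(v_\pm)$, so that $A_-<A_+$. Below, the sign $\pm$ is that of $z$. Define $L>0$ by $\varpi(L)=\eta$. Let $0\le\zeta\le1$ be a smooth function with $\zeta=0$ for $|z|\le L$, $\zeta=1$ for $|z|\ge L+1$, and $|\zeta'|\le2$.

\begin{lemma}\label{lem-weight}
There is a Lipschitz function $A:\R\to[A_-,A_+]$, independent of $\eta$, with $A'\ge c\varpi$ and such that, for small $\eta$,
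$$
\Delta:=A\sigma'(v)-1-A_\pm\zeta\,(f'(v)-\kappa_\pm)\qquad\text{satisfies}\qquad \Delta^2\le\tfrac18A'.
$$
\end{lemma}

\begin{proof}
By convexity, $A_0:=1/\sigma'(V)$ is nondecreasing, with limits $A_\pm$. Let $A_\lambda(z)$ be the mean of $A_0$ over $[z-\lambda,z+\lambda]$. Let $A_*$ have the same limits, with $A_*'$ a positive multiple of $\varpi$. For small $\lambda>0$ set
$$
A=(1-\lambda)A_\lambda+\lambda A_*,\qquad\text{so that}\qquad A'\ge\tfrac12A_\lambda'+c\lambda\varpi.
$$
By \eqref{tails}, $|A_\lambda-A_\pm|\le C\varpi^2$ and $|A_*-A_\pm|\le C\varpi$. The constants in this proof are independent of $\lambda$, and $\eta<\lambda$ is small in terms of $\lambda$.

On the compact set $\{\varpi\ge\lambda\}$ we have $\zeta=0$ and, by \eqref{apriori}, $V(z+\lambda)<v<V(z-\lambda)$. Hence
$$
|A_\lambda-1/\sigma'(v)|\le A_0(z+\lambda)-A_0(z-\lambda)=2\lambda A_\lambda'\le A_+-A_-,
$$
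and $\Delta^2\le C\lambda A_\lambda'+C\lambda^2\varpi^2$. On $\{\varpi<\lambda\}$ we write
$$
\Delta=(A-A_\pm)\sigma'(v)+A_\pm(1-\zeta)(f'(v)-\kappa_\pm).
$$
Where $\zeta\ne1$ we have $|v-v_\pm|\le C\varpi^2+\eta^2\le C\varpi^2$. By (H1), $|\Delta|\le C(\varpi^2+\lambda\varpi)\le C\lambda\varpi$. Thus $\Delta^2\le C\lambda A'$ everywhere, and it remains to fix a small $\lambda$.
\end{proof}

For $\pm z>0$, let $N,G,\Gamma$ be as in Lemma \ref{lem-corrector} with $\kappa=\kappa_\pm$ and $g(a)=f(a)-\kappa_\pm a$. Then $\theta=0$. For a small $\nu>0$, define
$$
\omega:=1+\nu\int_{-\infty}^z\varpi,\qquad \Omega:=\omega A_\pm\zeta,\qquad \cQ_0:=\int\Big(\frac\omega2(\Phi^2+A\Psi^2)+\Omega\Gamma\Big).
$$

\begin{lemma}\label{lem-Q0}
One can fix $\nu$, independently of $\eta$, so that $\dot\cQ_0\le-c\cD_0+C\eta(\cD_0+\|\phi_y\|^2)$.
\end{lemma}

\begin{proof}
Equations \eqref{linear} and \eqref{corrector} yield
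\begin{align*}
\dot\cQ_0={}&-\int\omega\Phi_y^2-\frac{1+\dot X}2\int\big(\omega A'\Psi^2+\omega'(\Phi^2+A\Psi^2)\big)\\
&-\int\omega'\Phi(\Psi+\Phi_y)+\int\omega\Delta\Psi\Phi_y+\mathcal R,
\end{align*}
where
$$
\mathcal R=\int\Omega NQ_y+\dot X\int\Omega g'(V)V'\big(N-\Psi+(2+\kappa)\phi\big)-\dot X\int\Omega'\Gamma.
$$
We have
$$
|\Delta\Psi\Phi_y|\le\tfrac12\Phi_y^2+\tfrac1{16}A'\Psi^2,\qquad \omega'|\Phi(\Psi+\Phi_y)|\le\tfrac18\omega'\Phi^2+4\nu\varpi(\Psi^2+\Phi_y^2).
$$
Hence $\dot\cQ_0\le-c\cD_0+\mathcal R$ for a small fixed $\nu$.

On $|z|\ge L$, we have $|g'|\le C\eta^2$ between $V$ and $v$. Therefore, on this set,
\begin{equation}\label{far}
\begin{gathered}
|N|\le C\eta^2|\phi|,\qquad |G|+|\Gamma|\le C\eta^2(\phi^2+\Psi^2),\qquad |R[g]|\le C\phi^2,\\
|N_y|\le C\eta^2|\phi_y|+C|V'||\phi|,\qquad |V'|\le C\eta\varpi,\qquad |\Omega'|\le C\eta^{-1}\varpi.
\end{gathered}
\end{equation}
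Together with \eqref{local}, this bounds the last two terms of $\mathcal R$ by $C\eta\cD_0$. For the first term we use $Q=\phi_y-N-\kappa\phi$. By \eqref{G-identities},
$$
N_y(N+\kappa\phi)=\big(\tfrac12N^2+\kappa\phi N-\kappa G\big)_y+\kappa V'R[g],
$$
and so
$$
\int\Omega NQ_y=-\int\Omega'\big(NQ+\tfrac12N^2+\kappa\phi N-\kappa G\big)-\int\Omega\big(N_y\phi_y-\kappa V'R[g]\big).
$$
By \eqref{far} and \eqref{local}, this is at most $C\eta(\cD_0+\|\phi_y\|^2)$.
\end{proof}

The mechanical energy supplies the missing control of $\phi_y$.

\begin{lemma}\label{lem-E0}
The functional $\cE_0:=\int\big(\frac12(\Phi-\phi)^2+\frac12\phi^2+G[f]\big)$ satisfies
$$
\dot\cE_0\le-\tfrac12\|\phi_y\|^2+C\cD_0.
$$
\end{lemma}

\begin{proof}
By \eqref{slow} and \eqref{G-identities},
$$
\dot\cE_0=-\|\Phi_y-\phi_y\|^2+\int N[f]\phi_y+\dot X\int V'\big((2+f'(V))\phi-\Phi\big).
$$
Take a cutoff $\zeta_0$, independent of $\eta$, which equals $1$ near infinity and on whose support $|R[f]|\le C\phi^2$. Then
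$$
\int N[f]\phi_y=\int(1-\zeta_0)N[f]\phi_y-\int\big(\zeta_0'G[f]+\zeta_0V'R[f]\big)\le C\int\varpi(\phi^2+\phi_y^2).
$$
The claim follows from \eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}]
Fix a small $c_1>0$ and then a small $\eta$. By Lemmas \ref{lem-Q0} and \ref{lem-E0}, the functional $\cF_0=\cQ_0+c_1\cE_0$ satisfies $\dot\cF_0\le-c(\cD_0+\|\phi_y\|^2)$. Since $\sigma'\ge c$, we have $\cE_0\ge c\|\phi\|^2$. In view of \eqref{far} and $\phi_y=\Phi-\Psi+N[f]$, it follows that $\cF_0\asymp\|\phi\|_{H^1}^2+\|\Phi\|^2$.

Initially $|X(0)|\le CE_0$ and $\cF_0(0)\le CE_0^2$. If $E_0$ is small, a continuity argument shows that $X$ is defined and \eqref{apriori} holds for all times. This proves \eqref{stability} with $\xi(t)=t+X(t)$, and also shows that $\cD_0+\|\phi_y\|^2\in L^1(\R_+)$. Since $\|k_\tau\|^2\le C\cD_0$, Lemma \ref{lem-decay} gives the uniform convergence. Finally, $\dot X\to0$ by \eqref{shift}.
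\end{proof}

\section{Asymptotic stability under arbitrary perturbations}\label{sec-large}

This section proves Theorem \ref{thm-global}. By \eqref{slow}, the right-moving component $r:=v-\frac12\Phi$ solves
\begin{equation}\label{r-eq}
2r_\tau=Q_y-\Phi_{yy},
\end{equation}
which is a scalar viscous conservation law if $\Phi=0$. We construct a monotone front which tracks $r$ (Lemma \ref{lem-front}). We then estimate the right-moving waves in terms of $\Phi$ (Lemmas \ref{lem-production} and \ref{lem-right}), and show that $\Phi$ is small near the front (Lemmas \ref{lem-left} and \ref{lem-gradient}).

Let $K\ge1$ be a large parameter, to be fixed before $\eps\le1$. The constants $c,C$ depend only on $f$ and $v_\pm$, while $C_K$ may also depend on $K$. None of them depends on $\eps$ or on the data. The front $k$ is defined by
\begin{equation}\label{front}
2k_\tau=q_y+\beta p,\qquad p:=-k_y,\qquad \beta:=K\tanh e,\qquad e:=r-k,\qquad k(0,\cdot)=V,
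\end{equation}
where $q=k_y-f(k)$ as before.

\begin{lemma}\label{lem-front}
Problem \eqref{front} has a global solution which is a reference function and satisfies $0<p\le C_K$ and $\int p=v_--v_+$. The free energy
$$
\cG:=\int\Big(p\log\frac p{|f(k)|}-p+|f(k)|\Big)\ge\int\big(\sqrt p-\sqrt{|f(k)|}\big)^2
$$
is locally absolutely continuous, $\cG(0)=0$, and
\begin{equation}\label{free}
\dot\cG\le-\frac14\int\frac{q_y^2}p+\frac14\int\beta^2p.
\end{equation}
\end{lemma}

\begin{proof}
We have $\beta p=K(\log\cosh e)_y-Kr_y\tanh e$, and $L^1\subset H^{-1}$. Thus $k-V$ solves a heat equation whose nonlinearity is Lipschitz from $L^2$ to $H^{-1}$, with constant $C_K(1+\|r_y\|)\in L^2_{\rm loc}(\R_+)$. The contraction principle gives a global solution in $C(\R_+,L^2)\cap L^2_{\rm loc}(\R_+,H^1)$. The equation can be written as $2k_\tau=k_{yy}-bk_y$, where $b=f'(k)+\beta$ and $|b|\le CK$. By maximal regularity, $k-V\in C(\R_+,H^1)$ and $k_\tau,k_{yy}\in L^2_{\rm loc}(\R_+,L^2)$. Hence $p$ is the energy solution of
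$$
2p_\tau=p_{yy}-(bp)_y,\qquad p(0,\cdot)=|V'|.
$$

By Aronson's theorem \cite{Aronson}, the fundamental solution of this equation has Gaussian upper and lower bounds on time intervals of length $T$, with constants depending only on $T$ and $\|b\|_\infty$. Since $\log|V'|$ is Lipschitz, we get $p\asymp|V'|$ on each strip $[0,T]\times\R$. In particular $p>0$, so $k$ decreases from $v_-$ to $v_+$. The upper bound on intervals of unit length then gives $p\le C_K$ for all times. By (H2) and \eqref{tails}, we also have $|f(k)|\asymp|V'|$ on each strip.

Testing the equation with $p/(|V'|+\delta)$ and letting $\delta\to0$ shows that $p_y^2/|V'|$ is integrable on each strip. These bounds allow us to test with $\log p$ times a spatial cutoff, and to remove the cutoff. The integrals $\int p$ and $\int p\log|f(k)|=\int_{v_+}^{v_-}\log|f(a)|\,da$ are constant in time. Since $q_y=-p_y+f'(k)p$, we find
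$$
\dot\cG=\int k_\tau\Big(\frac{p_y}p-f'(k)\Big)=-\int\frac{k_\tau q_y}p=-\frac12\int\frac{q_y^2}p-\frac12\int\beta q_y,
$$
which implies \eqref{free}. The lower bound for $\cG$ follows from $a\log a-a+1\ge(\sqrt a-1)^2$.
\end{proof}

Let $\rho(y)=\pi^{-1}\sech y$, so that $\int\rho=1$ and $|\rho'|,|\rho''|\le\rho$. Put $P:=\rho*p$, and note that $P\le C$. Let $m(a):=a\tanh a\asymp\min\{a^2,|a|\}$. The quantities to be controlled are
\begin{gather*}
D:=\|\phi_y\|^2,\qquad I:=\int\frac{q_y^2}p,\qquad J:=\int p\,m(e),\qquad B:=\|\Phi_y\|^2+\int P\Phi^2,\\
\cD:=D+I+J+B,\qquad H:=\int pe^2.
\end{gather*}
Recall that $\phi=e+\frac12\Phi$. Using $m(a+a')\le C(m(a)+a'^2)$, and integrating the inequality $|w(y)-w(y')|^2\le|y-y'|\|w_y\|^2$ against $p(y)\rho(y-y')$, we obtain
\begin{equation}\label{compare}
\begin{gathered}
\int p\Phi^2\le CB,\qquad \int p\,m(\phi)\le C(J+B),\\
\int P\,m(\phi)\le C\cD,\qquad \int(p+P)\phi^2\le C(H+\cD).
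\end{gathered}
\end{equation}
The Cauchy--Schwarz inequality and $\tanh^2a\le m(a)$ give
\begin{equation}\label{q-bound}
\|q\|_\infty^2\le CI,\qquad \int\beta^2p\le K^2J,\qquad \int\frac{k_\tau^2}p\le C_K\cD.
\end{equation}
We denote by $\cZ$ any term bounded by $C_K\eps^{1/2}(\cD+\eps H)$. For instance,
\begin{equation}\label{negligible}
\eps\int(|k_\tau|+|q_y|)|\phi|\le C_K\eps\,\cD^{1/2}(H+\cD)^{1/2}\le\cZ.
\end{equation}

By (H1), we can write $f=f_0+f_1$, where $f_0$ is $C^{1,1}$ in a neighborhood of $[v_+,v_-]$, and $f_1$ is Lipschitz with compact support in $(v_+,v_-)$. Fix open intervals with $\operatorname{supp}f_1\subset U_1\Subset U_2\Subset(v_+,v_-)$. Since $f_1$ is bounded,
\begin{equation}\label{rough}
N[f_1]^2+|G[f_1]|\le Cm(\phi).
\end{equation}
Considering small and large $|\phi|$ separately, we also see that
\begin{equation}\label{smooth}
|R[f_j]|+|f_j'(v)-f_j'(k)|^2\le Cm(\phi)\qquad\text{if } j=0,\ \text{ or if } j=1 \text{ and } k\notin U_1.
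\end{equation}

Let $2p_0:=\inf_{U_2}|f|>0$. We call a time \emph{regular} if $\|q\|_\infty\le p_0$. Since $p=|f(k)|-q$, there is $p_1>0$, depending only on $f$ and $v_\pm$, such that at regular times
\begin{equation}\label{regular}
p\le C,\qquad p\ge p_0\ \text{ where } k\in U_2,\qquad P\ge p_1\ \text{ where } k\in U_1.
\end{equation}
At almost all other times $I\ge c$, by \eqref{q-bound}.

The next lemma is the key step. It shows that a large gain $K$ absorbs the entropy production $\int pR[f]$, at a cost in $I$ which the free energy can afford.

\begin{lemma}\label{lem-production}
If $K$ is large enough, then
$$
\int pR[f]\le\frac14D+\frac K4J+\frac1{8K}I+CKB.
$$
\end{lemma}

\begin{proof}
Consider first a regular time. Let $0\le\vartheta\le1$ be smooth, equal to $1$ on $U_1$ and supported in $U_2$. By \eqref{G-identities},
$$
\int\vartheta(k)pR[f_1]=\int\vartheta(k)N[f_1]\phi_y-\int\vartheta'(k)pG[f_1].
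$$
By \eqref{regular} we have $\vartheta(k)\le p/p_0$. Hence \eqref{rough} bounds the right-hand side by $\frac14D+C\int p\,m(\phi)$. The rest of $R[f]$ is covered by \eqref{smooth}. Thus $\int pR[f]\le\frac14D+C(J+B)$, which suffices.

Now suppose that $I\ge c$. For $\Lambda>0$, define
$$
S_\Lambda(a):=\sup_{h\in\R}\big(|f(a+h)-f(a)-f'(a)h|-\Lambda m(h)\big)\ge0.
$$
For large $\Lambda$, the expression in parentheses can be positive only if $|h|\le C/\Lambda$. Hence $\Lambda S_\Lambda\le C$, and $\Lambda S_\Lambda(a)\to0$ as $\Lambda\to\infty$ at every point where $f$ is differentiable. This is the case almost everywhere. Since $k$ is monotone, dominated convergence gives
$$
\int pS_\Lambda(k)=\int_{v_+}^{v_-}S_\Lambda(a)\,da=o(\Lambda^{-1}),
$$
and this quantity does not depend on $k$. By \eqref{compare} and $I\ge c$,
$$
\int pR[f]\le C_0\Lambda(J+B)+o(\Lambda^{-1})I,
$$
where $C_0$ depends only on $v_\pm$. Take $\Lambda=K/(4C_0)$ with $K$ large.
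\end{proof}

\begin{lemma}\label{lem-right}
For large $K$, the functional $\cE:=\int\big(e^2+\frac\eps2G[f]\big)+K^{-1}\cG$ satisfies
$$
\dot\cE\le-\frac14D-\frac K2J-\frac1{8K}I+CKB+\cZ.
$$
\end{lemma}

\begin{proof}
Subtracting \eqref{front} from \eqref{r-eq} gives $2e_\tau=(\phi_y-\Phi_y-N[f])_y-\beta p$. We test with $e=\phi-\frac12\Phi$ and use both identities in \eqref{G-identities}. The result is
$$
\frac d{d\tau}\int\Big(e^2+\frac\eps2G[f]\Big)=-\int\big(\phi_y-\tfrac12\Phi_y\big)(\phi_y-\Phi_y)+\int pR[f]-KJ-\frac\eps2\int f'(k)k_\tau\phi.
$$
The first term on the right is at most $-\frac12D+B$, and the last one is at most $\cZ$. By \eqref{free} and \eqref{q-bound}, $K^{-1}\dot\cG\le-\frac1{4K}I+\frac K4J$. It remains to apply Lemma \ref{lem-production}.
\end{proof}

Left-moving waves cross the front with speed of order $\eps^{-1}$. We exploit this through the weight $\omega:=v_--\rho*k$, for which $0\le\omega\le C$ and $\omega_y=P$. The growth condition \eqref{growth} enters only in the following lemma.

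\begin{lemma}\label{lem-left}
For large $K$, the functional $\cM:=\int\omega\big(\frac12\Phi^2+\eps G[f]\big)$ satisfies
$$
\dot\cM\le-\frac1{2\eps}\int P\Phi^2-\eps H+\frac18D+\frac1{16K}I+CKB+\cZ.
$$
\end{lemma}

\begin{proof}
By \eqref{slow} and \eqref{G-identities},
\begin{align*}
\dot\cM={}&-\frac1\eps\int P\Phi^2-\int P\Phi N[f]-\int(P\Phi+\omega\Phi_y)(\Phi_y-\phi_y)-\int\omega\Phi q_y\\
&-\eps\int\omega f'(k)k_\tau\phi+\int\omega_\tau\Big(\frac12\Phi^2+\eps G[f]\Big).
\end{align*}
By \eqref{compare} and \eqref{negligible}, the second to fifth terms are bounded, respectively, by
$$
\frac1{2\eps}\int P\Phi^2+C\eps H+\cZ,\qquad \frac18D+CB,\qquad \frac1{16K}I+CKB,\qquad \cZ.
$$
By \eqref{front}, $2\omega_\tau=\rho'*p-\rho*(f'(k)p)-\rho*(\beta p)$, and the first two convolutions are bounded by $CP$. Hence the last term of $\dot\cM$ is at most
$$
CKB+C\eps H+\cZ-\frac\eps2\int p\beta\,(\rho*G[f]).
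$$

For $a\in[v_+,v_-]$, put $g_a(h)=\int_0^h(f(a+h')-f(a))\,dh'$. By \eqref{growth}, $\operatorname{sgn}(h)g_a(h)\ge ch^2-C$. As $|g_a(h)|\le Ch^2$, this implies $g_a(h)\tanh h\ge ch^2-Cm(h)$. Moreover, $|g_a(h')-g_a(h)|\le C(|h|+|h'-h|)|h'-h|$. Therefore
$$
g_a(h')\tanh h\ge ch^2-Cm(h)-C|h'-h|^2.
$$
We take $a=k(y')$, $h'=\phi(y')$ and $h=e(y)$, so that $|h'-h|^2\le2|y-y'|D+\Phi(y)^2$. Integration against $Kp(y)\rho(y-y')$ gives
$$
\int p\beta\,(\rho*G[f])\ge cKH-CK\cD.
$$
Apart from $\cZ$, the total coefficient of $\eps H$ in our bound for $\dot\cM$ is thus $C-cK$. This is at most $-1$ for large $K$.
\end{proof}

It remains to control the part $\|\Phi_y\|^2$ of $B$. Let $\zeta:=Z(P)$, where $0\le Z\le1$ is smooth, $Z=0$ on $[0,p_1/2]$, and $Z=1$ on $[p_1,\infty)$. Since $2P_\tau=\rho''*p-\rho'*(bp)$, we have
\begin{equation}\label{zeta}
\zeta+|\zeta_y|\le CP,\qquad |\zeta_\tau|\le C_KP.
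\end{equation}
Let $N,G,\Gamma$ be as in Lemma \ref{lem-corrector} with $\kappa=0$ and $g=f-\zeta f_1$. Then $\theta=\zeta f_1'(v)$.

\begin{lemma}\label{lem-gradient}
The functional $\cQ:=\int\big(\frac12\Phi^2+\frac12\Psi^2+\eps\Gamma\big)$ satisfies
$$
\dot\cQ\le-\frac12\|\Phi_y\|^2+C\int P\Phi^2+\cZ.
$$
\end{lemma}

\begin{proof}
Put $\Theta:=\Psi-\eps N=\Phi-\eps(q+\phi_y-\zeta N[f_1])$. By \eqref{linear} and \eqref{corrector},
\begin{equation}\label{Q-dot}
\dot\cQ=-\|\Phi_y\|^2+\int\zeta f_1'(v)\Theta\Phi_y+\eps\int(2G^\circ-\Theta N^\circ)+\eps\int NQ_y.
\end{equation}
From \eqref{compare}, \eqref{q-bound}, \eqref{rough} and $p\le C_K$ we get
$$
\int P\Theta^2\le2\int P\Phi^2+C\eps^2\cD,\qquad \int p\Theta^2\le C_K\cD.
$$
By \eqref{zeta}, the second term in \eqref{Q-dot} is therefore at most $\frac12\|\Phi_y\|^2+C\int P\Phi^2+\cZ$. Next,
$$
|N^\circ|\le C_KP|N[f_1]|+C|k_\tau|,\qquad |G^\circ|\le C_KP|G[f_1]|+C|k_\tau||\phi|.
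$$
Hence the third term is at most $\cZ$, by \eqref{compare}--\eqref{rough}.

For the last term we use $Q=q+\phi_y-N-\zeta N[f_1]$ and $\int NN_y=0$, which give
$$
\int NQ_y=\int Nq_y-\int N_y(\phi_y-\zeta N[f_1]).
$$
Here $\eps\int|Nq_y|\le\cZ$ by \eqref{negligible}, and $\|\phi_y-\zeta N[f_1]\|^2\le C\cD$. So it suffices to show that $\|N_y\|^2\le C_K\cD$. We have
$$
N_y=g_a(v)\phi_y-\zeta_yN[f_1]-(g_a(v)-g_a(k))p,\qquad g_a=f_0'+(1-\zeta)f_1'.
$$
The first two terms have squared norm at most $C\cD$. At a regular time, $\zeta=1$ wherever $k\in U_1$. Then \eqref{smooth} and \eqref{regular} bound the squared norm of the third term by $C\int p\,m(\phi)\le C\cD$. At the other times it is at most $C\int p^2\le C_K\le C_KI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-global}]
\emph{A Lyapunov functional.} Let $\cF:=\cE+\cM+K^2\cQ$. By Lemmas \ref{lem-right}--\ref{lem-gradient},
\begin{align*}
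\dot\cF\le{}&-\frac18D-\frac K2J-\frac1{16K}I-\eps H-\Big(\frac{K^2}2-CK\Big)\|\Phi_y\|^2\\
&-\Big(\frac1{2\eps}-C_K\Big)\int P\Phi^2+C_K\eps^{1/2}(\cD+\eps H).
\end{align*}
Fix a large $K$, and let $c,C$ depend on it from now on. For all sufficiently small $\eps$ we obtain $\dot\cF\le-c\cD$. Since $|G[f]|+|\Gamma|\le C(\phi^2+\Psi^2)$, we also have
$$
\cF\asymp\|\phi\|^2+\|\Phi\|^2+\|\Psi\|^2+\cG,
$$
uniformly for small $\eps$. At $\tau=0$ we have $q=0$ and $\cG=0$. As $dy=\eps\,dx$ and $\eps\partial_y=\partial_x$, it follows that
\begin{equation}\label{main-estimate}
\sup_{\tau\ge0}\cF+\int_0^\infty\cD\,d\tau\le C\cF(0)\le C\eps E_0^2.
\end{equation}

\emph{The stability estimate.} Define the continuous function $Y$ by $k(\tau,Y(\tau))=V(0)$. We claim that
\begin{equation}\label{k-V}
\|k-V(\cdot-Y)\|^2\le C\cG.
\end{equation}
Since $q=|f(k)|-p$, the lower bound for $\cG$ in Lemma \ref{lem-front} gives
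$$
\int|f(k)|\le C(1+\cG),\qquad \|q\|_{L^1}^2\le C\cG(1+\cG).
$$
If $\cG$ is below a small constant, Lemma \ref{lem-ode}(b) gives $\|k-V(\cdot-Y)\|_\infty\le\delta_0$. Lemma \ref{lem-ode}(a) then gives $\|k-V(\cdot-Y)\|\le C\|q\|_{L^1}$, and \eqref{k-V} follows. Otherwise we use that $|k-v_\pm|\le C|f(k)|$ for $\pm(y-Y)\ge0$, by (H2). This bounds the left-hand side of \eqref{k-V} by $C(1+\cG)\le C\cG$.

Put $X(\tau)=\int_\tau^{\tau+1}Y$. Then $X\in C^1$, and $X(\tau)=Y(\tau')$ for some $\tau'\in[\tau,\tau+1]$. By \eqref{q-bound} and $p\le C$,
\begin{equation}\label{k-increment}
\|k(\tau_1)-k(\tau_2)\|^2\le C\int_\tau^{\tau+1}\cD,\qquad \tau_1,\tau_2\in[\tau,\tau+1].
\end{equation}
With $\bar V=V(\cdot-X)$, the estimates \eqref{main-estimate}--\eqref{k-increment} give $\|v-\bar V\|^2\le C\eps E_0^2$. Moreover,
$$
u+\bar V=\Phi-(v-\bar V),\qquad \eps(v-\bar V)_y=\Phi-\Psi+\eps(f(v)-f(\bar V)).
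$$
Returning to the variable $x$, we obtain \eqref{stability} with $\xi(t)=t+\eps^{-1}X(\eps^2t)$.

\emph{Convergence.} The function $q$ is bounded in $L^1\cap L^\infty$, uniformly in time. Hence $\phi_y=\eps^{-1}(\Phi-\Psi)-q+N[f]$ is bounded in $L^2$. By \eqref{main-estimate} and \eqref{q-bound}, Lemma \ref{lem-decay} applies, and $\|\phi\|_\infty+\|\Phi\|_\infty\to0$.

Choose $\tau_0\in[\tau,\tau+1]$ so that $\|q(\tau_0)\|_\infty\to0$ as $\tau\to\infty$. By Lemma \ref{lem-ode}(b), $k(\tau_0)-V(\cdot-Y(\tau_0))\to0$ uniformly. By \eqref{k-increment} and $p\le C$, we even have
$$
\sup_{\tau_1\in[\tau,\tau+1]}\|k(\tau_1)-V(\cdot-Y(\tau_0))\|_\infty\to0.
$$
Since $V$ is strictly decreasing, the oscillation of $Y$ on $[\tau,\tau+1]$ tends to zero. Therefore $\dot X\to0$ and $\|k-\bar V\|_\infty\to0$. This proves \eqref{convergence}.
\end{proof}

\section{Application to the bimodular rod}\label{sec-bimodular}

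\begin{proof}[Proof of Theorem \ref{thm-bimodular}]
Put $\alpha=(v_-+v_+)/(v_--v_+)\in(-1,1)$. The shock speed is given by $s^2=1+\alpha\gamma$. Up to a constant, $\sigma/s^2$ has the form \eqref{law} with
$$
\eps=\frac\gamma{1+\alpha\gamma},\qquad f(v)=|v|-\alpha v-(1-\alpha)v_-.
$$
This $f$ is convex, does not depend on $\gamma$, and satisfies (H1), (H2) and \eqref{growth}. The two normalized moduli $(1\pm\gamma)/s^2$ are positive. Parts (a) and (b) follow from Theorems \ref{thm-local} and \ref{thm-global}. The threshold $\gamma_0$ depends only on $v_+/v_-$, because positive multiples of solutions are solutions.

For (c), let $\sigma$ be the normalized law. The effective velocity $h=u-v_x$ solves $h_t=\sigma'(v)(u-h)$. Thus, for almost every $x$,
\begin{equation}\label{h-formula}
h(t)=h(0)e^{-\int_0^t\sigma'(v)}+\int_0^t\sigma'(v(t'))\,e^{-\int_{t'}^t\sigma'(v)}u(t')\,dt'.
\end{equation}
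Fix $t$ and consider the exact shock $\bar v(t',x)=-\bar u(t',x)=V_\eps(x-\xi(t)+t-t')$. Its effective velocity $\bar h$ satisfies the same formula.

Let $T>0$. By \eqref{convergence}, $(v-\bar v,u-\bar u)\to0$ uniformly on $[t-T,t]\times\R$ as $t\to\infty$. Hence, for each $x$, we have $\sigma'(v)=\sigma'(\bar v)$ on $[t-T,t]$ outside a time interval whose length tends to zero uniformly in $x$. So the contributions of $[t-T,t]$ to \eqref{h-formula} for $h$ and for $\bar h$ differ by $o(1)$ in $L^\infty$. The remaining terms are at most $Ce^{-cT}+o(1)$, because $h(0)\in L^\infty$, $\sigma'\ge c$, and $\|u\|_\infty$ is locally integrable in time and bounded for large times. Since $T$ is arbitrary, $\|h(t)-\bar h(t)\|_\infty\to0$, and therefore
$$
\|v(t,\cdot+\xi(t))-V_\eps\|_{W^{1,\infty}}\to0.
$$
The profile has a single simple zero and nonzero limits at infinity. Hence $v(t,\cdot)$ has exactly one zero for large $t$.
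\end{proof}

\section{Conclusion}\label{sec-conclusion}

In the weakly nonlinear regime, the shocks of the Kelvin--Voigt system attract all $H^1\times L^2$ perturbations, although the system has no comparison principle and the law need not be smooth or convex. For convex laws, shocks of every strength are locally stable. Three questions are left open.

First, we have not proved global attraction for a strongly nonlinear non-smooth law, for instance for \eqref{bimodular} with $\gamma$ close to $1$. Our argument needs the left-moving waves to cross the front quickly, and it gives no explicit value of $\eps_0$.

Second, condition \eqref{growth} is used only in Lemma \ref{lem-left}, to handle waves of very large amplitude. We do not know whether it is necessary.

Finally, (H1) and (H2) exclude sonic shocks and end states located at a singularity of the law. The logarithmic nonlinearity of uncompressed granular chains, mentioned in \cite{LPP}, is therefore not covered.

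\end{document}
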